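\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\alt}{alt}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\newenvironment{xcase}[2]{\smallskip\par\noindent\emph{Case #1:} \emph{#2}.}{\par\smallskip}
\newenvironment{xclaim}[2]{\smallskip\par\noindent\emph{Claim #1:} \emph{#2}.}{\par\smallskip}

\begin{document}
\title{Sparse edge-critical subgraphs of Schrijver graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Schrijver graph $SG(n,k)$ is a vertex-critical subgraph of the
  Kneser graph with chromatic number $n-2k+2$. Kaiser and Stehl\'ik
  constructed an edge-critical spanning subgraph of $SG(n,k)$ with the
  same chromatic number; for $k=2$, it keeps asymptotically $2/3$ of
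  the edges. We show that their graph for $k=2$ belongs to a class of
  subgraphs in which both the full chromatic number and
  edge-criticality are characterised by conditions on six-element
  sets. This leads to an explicit edge-critical subgraph with only
  $11/24$ of the edges. For general $k$ and large $n$, we obtain
  edge-critical subgraphs that are sparser than those of Kaiser and
  Stehl\'ik by a factor exponential in $k$.
\end{abstract}
\maketitle

\section{Introduction}

Let $k\geq1$ and $n\geq 2k$. The vertices of the \emph{Kneser graph}
$KG(n,k)$ are the $k$-subsets of $[n]=\{1,\dots,n\}$, and adjacency
means disjointness. Lov\'asz~\cite{L78} showed that its chromatic
number is $n-2k+2$. Regard $[n]$ as the vertex set of the cycle $C_n$,
and call a set \emph{stable} if it is independent in $C_n$. The stable
$k$-sets induce the \emph{Schrijver graph} $SG(n,k)$. By a theorem of
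Schrijver~\cite{S78}, this graph is still $(n-2k+2)$-chromatic, while
all its proper induced subgraphs have smaller chromatic number.

A graph is \emph{edge-critical} if deleting any one of its edges lowers
the chromatic number. Schrijver graphs usually lack this property:
Simonyi and Tardos~\cite{ST20} proved that an edge $AB$ can be critical
only if $A$ and $B$ alternate around $C_n$. Kaiser and
Stehl\'ik~\cite{KS20} described an $(n-2)$-chromatic edge-critical
spanning subgraph $G_n$ of $SG(n,2)$, which has asymptotically $2/3$ of
its $(3+o(1))\binom n4$ edges. In~\cite{KS22}, they extended this to an
$(n-2k+2)$-chromatic edge-critical spanning subgraph $XG(n,k)$ of
$SG(n,k)$ for every $k$. Let $A=\{a_1<\dots<a_k\}$ and
$B=\{b_1<\dots<b_k\}$ be disjoint, with $A\cup B$ stable and disjoint
from $[k]$. Their definition then makes $A$ and $B$ adjacent exactly
when $\max(a_i,b_i)<\min(a_{i+1},b_{i+1})$ for all $i<k$. Hence, for
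fixed $k$,
\[
  |E(XG(n,k))|=\bigl(2^{k-1}+o(1)\bigr)\binom n{2k}.
\]

In this paper, we extend the theorem of~\cite{KS20} to a whole class of
graphs, and use the extension to find sparser edge-critical subgraphs
for every $k\geq2$.

We represent the elements of $[n]$ by integers modulo $n$, and write
$[a,b]$ for the arc of $C_n$ going from $a$ up to $b$. The $2$-subset
$\{a,b\}$ is called a \emph{chord} and denoted by $ab$ or $ba$. For
$a<b<c<d<a+n$, the pair of chords $\{ac,bd\}$ is \emph{crossing}. The
pair $\{ad,bc\}$ is \emph{parallel}; its \emph{gaps} are $[a,b]$ and
$[c,d]$, and its \emph{width} is $(b-a)+(d-c)$. Any two disjoint chords
form a crossing or a parallel pair. A parallel pair $p$ is
\emph{narrower} than a parallel pair $q$, and $q$ is \emph{wider} than
$p$, if each gap of $q$ contains a gap of $p$. We allow $p=q$.

A spanning subgraph of $SG(n,2)$ is \emph{monotone} if its edges include
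all crossing pairs and, along with each parallel edge, all narrower
pairs. A \emph{hexagon} is a sequence $x_1<\dots<x_6<x_1+n$; we put
$x_{i+6}=x_i+n$. Its three \emph{rungs} are the parallel pairs
\[
  R_i=\{x_ix_{i+4},\,x_{i+1}x_{i+3}\}\qquad(i=1,2,3).
\]
Thus the gaps of $R_i$ are the opposite sides $[x_i,x_{i+1}]$ and
$[x_{i+3},x_{i+4}]$ of the hexagon. Our first result determines the
$(n-2)$-chromatic edge-critical monotone graphs.

\begin{theorem}\label{thm:main}
  Let $n\geq4$ and let $G$ be a monotone spanning subgraph of
  $SG(n,2)$.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item We have $\chi(G)=n-2$ if and only if every hexagon has a rung
    in $G$.
  \item If $\chi(G)=n-2$, then $G$ is edge-critical if and only if each
    parallel edge of $G$ is, for some hexagon, its only rung in $G$.
  \end{enumerate}
\end{theorem}

The graph $G_n$ is monotone: its parallel edges are the pairs of stable
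chords whose gaps avoid the element $1$. This element lies in the gaps
of at most two rungs of a hexagon. Moreover, a parallel edge of $G_n$ is
the only rung in $G_n$ of any hexagon that has this edge as a rung and
uses the element $1$, and such a hexagon exists. So
Theorem~\ref{thm:main} contains the theorem of~\cite{KS20}. Unlike
$G_n$, some of the graphs it yields are invariant under all symmetries
of $C_n$ (see Section~\ref{sec:H}).

For a sparser example, let $H_n$ be the spanning subgraph of $SG(n,2)$
whose edges are the crossing pairs and the parallel pairs $\{ad,bc\}$,
where $a<b<c<d<a+n$, such that
\[
  \left\lfloor\frac{2(a+c)}n\right\rfloor=
  \left\lfloor\frac{2(b+d)}n\right\rfloor .
\]
This condition does not depend on the chosen representatives. If $C_n$
is drawn as a suitably rotated regular polygon, it says that no
horizontal or vertical line separates the two chords. The formula is
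borrowed from the two-page drawing of $K_n$ due to Bla\v zek and
Koman~\cite{BK64}, which was proved optimal in~\cite{A+13}.

\begin{theorem}\label{thm:H}
  For every $n\geq4$, the graph $H_n$ is edge-critical and has
  chromatic number $n-2$. It has $(\frac{11}8+o(1))\binom n4$ edges, so
  the ratio $|E(H_n)|/|E(SG(n,2))|$ tends to $11/24$.
\end{theorem}

For general $k$, the saving over $XG(n,k)$ is exponential in $k$.

\begin{theorem}\label{thm:k}
  Fix $k\geq2$. For every $n\geq2k$, the graph $SG(n,k)$ has an
  $(n-2k+2)$-chromatic edge-critical spanning subgraph with at most
  \[
    \left(\frac56\right)^{\lfloor k/2\rfloor}2^{k-1}\binom n{2k}
    +O(n^{2k-1})
  \]
  edges.
\end{theorem}

Here our construction is explicit only in part: we describe an
$(n-2k+2)$-chromatic graph of this size, and then pass to any of its
critical subgraphs.

We do not determine the least possible number of edges. For
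$W\subseteq[n]$, the \emph{min-based colouring} of~\cite{KS20} gives
each vertex not contained in $W$ its least element outside $W$ as its
colour. It is proper and uses at most $n-|W|$ colours. It follows that
in an $(n-2k+2)$-chromatic subgraph of $SG(n,k)$, every $2k$-set is the
union of two adjacent vertices, so there are at least $\binom n{2k}$
edges. For $k=2$, the optimal ratio is therefore between $1/3$ and
$11/24$. We show in Proposition~\ref{p:optimal} that $11/24$ is best
possible in a natural family containing both $G_n$ and $H_n$. Whether it
is best possible in general, or even among monotone graphs, remains
open.

\section{Proof of Theorem~\ref{thm:main}}

The lower bounds in~\cite{KS20,KS22} come from Mycielski-type
constructions. We use instead the complex $\Hom(K_2,G)$, abbreviated to
$\Hom(G)$; see~\cite{BK06,M03} for background. Its points are the pairs
$(\lambda,\mu)$ of probability distributions on $V(G)$ such that every
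vertex in the support of $\lambda$ is adjacent to every vertex in the
support of $\mu$. Its cells are products of two simplices. The
\emph{swap} is the involution $(\lambda,\mu)\mapsto(\mu,\lambda)$. For
$\cA,\cB\subseteq V(G)$, let $K(\cA,\cB)$ be the subcomplex in which
$\lambda$ is supported in $\cA$ and $\mu$ in $\cB$.

We shall use the standard operation of folding. Suppose that
$A,A'\in\cA$ are distinct and every neighbour of $A$ in $\cB$ is also a
neighbour of $A'$. Gradually moving the weight of $A$ to $A'$ is then a
deformation retraction of $K(\cA,\cB)$ onto
$K(\cA\setminus\{A\},\cB)$. In particular, if $\cB\neq\emptyset$ and
some vertex of $\cA$ is adjacent to all of $\cB$, then $K(\cA,\cB)$
retracts in this way onto a simplex and is contractible. The same holds
with $\cA$ and $\cB$ interchanged.

For a \emph{sign vector} $X\in\{+,-,0\}^n$, let $X^+$ and $X^-$ be the
sets of elements with sign $+$ and $-$. Write $X\leq Y$ if
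$X^+\subseteq Y^+$ and $X^-\subseteq Y^-$. Let $\alt(X)$ be the greatest
length of an increasing sequence in $[n]$ whose signs are non-zero and
alternate. The next lemma combines Schrijver's argument~\cite{S78} with
the usual carrier argument~\cite{B95}.

\begin{lemma}\label{lem:carrier}
  Let $G$ be a graph and $n\geq2k$. Suppose that each sign vector $X$
  with $\alt(X)\geq2k$ is assigned a contractible subspace $K_X$ of
  $\Hom(G)$, so that $K_X\subseteq K_Y$ whenever $X\leq Y$, and the swap
  maps $K_X$ to $K_{-X}$. Then $\chi(G)\geq n-2k+2$.
\end{lemma}
\begin{proof}
  Let $\Sigma$ be the set of all $x\in\mathbb R^n$ such that
  $\sum_i|x_i|=1$ and $\sum_ix_ip(i)=0$ for every polynomial $p$ of
  degree at most $2k-2$. This is a centrally symmetric sphere of
  dimension $n-2k$. The sign vector $X$ of any $x\in\Sigma$ has
  $\alt(X)\geq2k$, since otherwise one of these polynomials would
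  satisfy $x_ip(i)>0$ whenever $x_i\neq0$.

  The points of $\Sigma$ with sign vector $X$, if there are any, form
  the relative interior of a polytope $\sigma_X$, whose faces are of the
  form $\sigma_Y$ with $Y\leq X$. We define a map
  $f\colon\Sigma\to\Hom(G)$ with $f(\sigma_X)\subseteq K_X$ on these
  cells in the order of increasing dimension. The map extends from the
  boundary of $\sigma_X$ to $\sigma_X$ because $K_X$ is contractible. We
  make this extension for one cell of each antipodal pair, and let
  $f(-x)$ be the swap of $f(x)$.

  Given a proper $m$-colouring of $G$, send $(\lambda,\mu)$ to the
  vector in $\mathbb R^m$ whose $j$-th coordinate is
  $\lambda(V_j)-\mu(V_j)$, where $V_j$ is the $j$-th colour class. This
  vector is non-zero and its coordinates sum to zero. Composing with
  $f$, we get a continuous odd map from $\Sigma$ to
  $\mathbb R^{m-1}\setminus\{0\}$. By the Borsuk--Ulam theorem,
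  $m-1>n-2k$.
\end{proof}

Each chord divides $C_n$ into two arcs. Given a sign vector $X$, call a
chord \emph{proper} if its ends have the same non-zero sign and each of
its two arcs contains an element of the opposite sign. Proper chords are
stable. Let $\cA_X$ and $\cB_X$ be the sets of positive and of negative
proper chords. The following lemma is the main step of the paper.

\begin{lemma}\label{lem:contractible}
  Let $G$ be monotone, and suppose that every hexagon has a rung in
  $G$. If $\alt(X)\geq4$, then $K(\cA_X,\cB_X)$ is contractible.
\end{lemma}
\begin{proof}
  Suppose that it is not. In this proof, an \emph{arc} is always one of
  the two arcs of a proper chord, and it has the sign of that chord. We
  consider families $\cA\subseteq\cA_X$ and $\cB\subseteq\cB_X$, and
  refer to their elements as \emph{members}. An arc of a proper chord
  $A$ is \emph{free} (with respect to $\cA,\cB$) if $A$ is adjacent to
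  every member of the opposite sign that has both ends in this arc. We
  first observe:
  \begin{itemize}
  \item[$(*)$] Let $A,A'$ be proper chords of the same sign, and let an
    arc $\alpha$ of $A$ be contained in a free arc $\alpha'$ of $A'$.
    Then $\alpha$ is free, and every member of the opposite sign
    adjacent to $A$ is adjacent to $A'$.
  \end{itemize}
  Indeed, let $B$ be a member of the opposite sign. If $B$ lies in
  $\alpha$, then $\{A,B\}$ is narrower than the edge $\{A',B\}$, so
  $\alpha$ is free. If $B$ crosses $A'$ or lies in $\alpha'$, then it is
  adjacent to $A'$. In the remaining case, $\{A',B\}$ is narrower than
  $\{A,B\}$. This proves $(*)$.

  Now choose $\cA,\cB$ with $|\cA|+|\cB|$ as small as possible subject
  to the following conditions, which $\cA_X,\cB_X$ satisfy:
  \begin{enumerate}[label=(\alph*)]
  \item $K(\cA,\cB)$ is not contractible;
  \item every proper chord that is not a member has an arc contained in
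    a free arc of a member of the same sign.
  \end{enumerate}
  Since $\alt(X)\geq4$, there are proper chords of both signs, so by (b)
  both families are non-empty.

  \begin{xclaim}{1}{No proper chord has two free arcs}
    Such a chord would be adjacent to all members of the opposite sign.
    By (b) and $(*)$, some member would have this property as well,
    contrary to (a).
  \end{xclaim}

  \begin{xclaim}{2}{No arc of a member is properly contained in a free
      arc of the same sign}
    Suppose that an arc $\alpha$ of a member $A$ is properly contained
    in such an arc $\alpha'$. Take $\alpha'$ maximal, and let $A'$ be
    its chord; clearly $A'\neq A$. If $A'$ were not a member, then by
    (b), $(*)$ and Claim~1, the arc $\alpha'$ would be properly
    contained in a free arc of a member of the same sign. This
    contradicts maximality, so $A'$ is a member.

    Delete $A$ from its family. By $(*)$ this is a folding, so (a) is
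    preserved. Free arcs remain free, and $\alpha$, the only free arc of
    $A$, is contained in $\alpha'$. Hence (b) is preserved too,
    contradicting the choice of $\cA,\cB$.
  \end{xclaim}

  An \emph{ear} is an inclusion-minimal arc among all arcs of members of
  either sign. An ear contains no member of the opposite sign, so it is
  free. Extend $X$ periodically to the integers. For an integer $r$ with
  non-zero sign, let $r^+$ be the next integer with the same sign.

  \begin{xclaim}{3}{For every ear $[l,r]$, there is an ear $[l',r']$ of
      the opposite sign such that $l<l'$, $r<r'<r^+<l+n$, and the pair
      with gaps $[l,l']$ and $[r',r^+]$ is not an edge}
    By Claim~1, the arc $[r,l+n]$ is not free, so it contains a member
    $uv$ of the opposite sign, where $r<u<v<l+n$. As $uv$ is proper,
    $r^+<v$. Therefore the chord $lr^+$ is proper. By Claim~2, its arc
    $[l,r^+]$ is not free, and so it contains a member $B$ of the
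    opposite sign that is not adjacent to $lr^+$.

    Let $[l',r']$ be an ear contained in the arc of $B$ that lies inside
    $[l,r^+]$. Then $l<l'$ and $r'<r^+$. The minimality of $[l,r]$ gives
    $r'>r$, so the sign of $r'$ is opposite to that of $r$. The pair
    $\{lr^+,l'r'\}$ is wider than $\{lr^+,B\}$, and thus it is not an
    edge.
  \end{xclaim}

  Starting from any ear $[l_0,r_0]$, apply Claim~3 three times to obtain
  ears $[l_i,r_i]$, $i=1,2,3$. Their signs alternate, so for $i=0,1$ we
  have $r_i^+\leq r_{i+2}$. We also have
  \[
    l_{i+2}\leq r_i\qquad(i=0,1).
  \]
  To see this, take an integer $y$ between $l_{i+2}$ and $r_{i+2}$ with
  the sign of $r_{i+1}$. Since $y<r_{i+2}<r_{i+1}^+$, we get
  $y\leq r_{i+1}$. So $l_{i+2}<r_{i+1}<r_i^+$, and $l_{i+2}$ has the
  sign of $r_i$.

  If $r_2\geq l_0+n$, then the ear $[l_2,r_2]$ contains $[r_0,l_0+n]$.
  By $(*)$, both arcs of $l_0r_0$ are then free, contrary to Claim~1.
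  Thus $r_2<l_0+n$, and so $r_2^+\leq l_0+n$. Altogether,
  \[
    l_0<l_1<l_2<r_1<r_2<r_3<l_0+n,
  \]
  so $l_0,l_1,l_2,r_1,r_2,r_3$ is a hexagon. The gaps of its rungs are
  \begin{align*}
    R_1&:\quad [l_0,l_1] \quad\text{and}\quad [r_1,r_2]\supseteq[r_1,r_0^+],\\
    R_2&:\quad [l_1,l_2] \quad\text{and}\quad [r_2,r_3]\supseteq[r_2,r_1^+],\\
    R_3&:\quad [l_2,r_1]\supseteq[l_2,l_3] \quad\text{and}\quad
         [r_3,l_0+n]\supseteq[r_3,r_2^+].
  \end{align*}
  Each rung is therefore wider than one of the three non-edges supplied
  by Claim~3. The hexagon has no rung in $G$, a contradiction.
\end{proof}

We turn to colourings. The first colouring in the next lemma is the one
used in~\cite{KS20} for the non-crossing edges of $G_n$.

\begin{lemma}\label{lem:colour}
  Let $G$ be monotone, and let $x_1,\dots,x_6$ be a hexagon whose rungs
  $R_2$ and $R_3$ are not in $G$. If $e=R_1$ or
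  $e=\{x_1x_4,x_2x_5\}$, then $G-e$ is $(n-3)$-colourable.
\end{lemma}
\begin{proof}
  The min-based colouring with $W=\{x_1,\dots,x_6\}$ uses at most $n-6$
  colours. It remains to divide the fifteen chords within $W$ into three
  classes, none of which contains an edge of $G-e$. We write $ij$ for
  $x_ix_j$.

  \begin{xcase}{1}{$e=R_1=\{15,24\}$}
    Take the classes
    \[
      \{14,12,24,45,15\},\quad\{25,23,35,56,26\},\quad\{36,34,46,16,13\}.
    \]
    The pairs of disjoint chords within a class are the three rungs,
    the pairs $\{12,45\}$ and $\{34,16\}$, which are wider than $R_2$,
    and the pair $\{23,56\}$, which is wider than $R_3$.
  \end{xcase}

  \begin{xcase}{2}{$e=\{14,25\}$}
    Take the classes
    \[
      \{15,12,25,45,14\},\quad\{24,23,34,46,26\},\quad\{36,13,16,56,35\}.
    \]
    The pairs of disjoint chords within a class are $e$, the pairs
    $\{12,45\}$, $\{34,26\}$ and $\{16,35\}$, which are wider than
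    $R_2$, and the pairs $\{23,46\}$ and $\{13,56\}$, which are wider
    than $R_3$.
  \end{xcase}
  In both cases, monotonicity shows that none of these pairs is an edge
  of $G-e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  (i) We always have $\chi(G)\leq n-2$. If every hexagon has a rung in
  $G$, then by Lemma~\ref{lem:contractible} the complexes
  $K_X=K(\cA_X,\cB_X)$ satisfy the assumptions of
  Lemma~\ref{lem:carrier} for $k=2$. Hence $\chi(G)=n-2$. If some
  hexagon has no rung in $G$, then Lemma~\ref{lem:colour} with $e=R_1$
  gives $\chi(G)\leq n-3$.

  (ii) Assume that each parallel edge is the only rung in $G$ of some
  hexagon. Let $e$ be an edge, and let $W$ be the union of its two
  chords. If no parallel edge has union $W$, then $e$ is the only edge
  within $W$, and one new colour completes the min-based colouring to an
  $(n-3)$-colouring of $G-e$. Otherwise, take a parallel edge with union
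  $W$, choosing $e$ itself if it is parallel. Take a hexagon of which
  this edge is the only rung in $G$, and label it so that the edge is
  $R_1$. Lemma~\ref{lem:colour} shows that $G-e$ is $(n-3)$-colourable.

  Conversely, let $G$ be edge-critical and let $e$ be a parallel edge.
  Deleting all edges wider than $e$, including $e$, leaves a monotone
  graph of chromatic number less than $n-2$. By (i), some hexagon has no
  rung in this graph. One of its rungs, say $R_1$, is in $G$ and is
  therefore wider than $e$. Gaps of different rungs share no edge of
  $C_n$, so $R_2$ and $R_3$ are not wider than $e$. Hence they are not
  in $G$. Move $x_1,x_2,x_4,x_5$ to the ends of the gaps of $e$. This
  turns $R_1$ into $e$ and makes $R_2$ and $R_3$ wider, so $e$ is the
  only rung in $G$ of the new hexagon.
\end{proof}

\section{Proof of Theorem~\ref{thm:H}}\label{sec:H}

Put $\varphi(t)=\lfloor2t/n\rfloor$. This function is non-decreasing, so
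$H_n$ is monotone. Given a hexagon, let
$\varphi_i=\varphi(x_i+x_{i+3})$. Then
\[
  \varphi_1\leq\varphi_2\leq\varphi_3\leq\varphi_4=\varphi_1+2,
\]
and the rung $R_i$ is in $H_n$ exactly when $\varphi_i=\varphi_{i+1}$.
This happens for some $i\leq3$, so $\chi(H_n)=n-2$ by
Theorem~\ref{thm:main}(i).

Next, let $\{ad,bc\}$ be a parallel edge, with $a<b<c<d<a+n$ and
$\varphi(a+c)=\varphi(b+d)=j$. Since both chords are stable, the sums
$y+w$ with $b<y<c$ and $d<w<a+n$ form a non-empty interval of integers,
from $b+d+2$ to $a+c+n-2$. The integers $t$ with $\varphi(t)=j+1$ form
an interval with at least two elements, lying strictly between $b+d$ and
$a+c+n$. The two intervals meet, so we can choose $y,w$ with
$\varphi(y+w)=j+1$. For the hexagon $a,b,y,c,d,w$, the values
$\varphi_1,\dots,\varphi_4$ are $j,j,j+1,j+2$. Thus $\{ad,bc\}$ is its
only rung in $H_n$, and $H_n$ is edge-critical by
Theorem~\ref{thm:main}(ii).

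It remains to count the edges. There are $\binom n4$ crossing pairs, and
every parallel edge has width less than $n/2$. For a pair of stable
chords of width $s<n/2$, the differences $b-a$, $c-b$, $d-c$ and $a+n-d$
can be chosen in $(s-1)(n-s-3)$ ways. Once they are fixed, $a+c$ equals
$2a$ plus a constant, so $\varphi(a+c)=\varphi(a+c+s)$ holds for
$n-2s+O(1)$ of the $n$ choices of $a$. Each pair is counted twice, once
for each of its gaps. The number of parallel edges is therefore
\[
  \frac12\sum_{s<n/2}s(n-s)(n-2s)+O(n^3)
  =\frac{n^4}{64}+O(n^3)=\frac38\binom n4+O(n^3).
\]
This completes the proof of Theorem~\ref{thm:H}.\qed

\medskip
The symmetric example mentioned in the introduction is obtained in the
same way. Let $n\equiv2\pmod3$, and take the monotone graph whose
parallel edges are the pairs of stable chords of width less than $n/3$.
The widths of the rungs of a hexagon add up to $n$, so one rung is
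present. Given an edge $\{ad,bc\}$ of width $s\leq(n-2)/3$, the second
rung of the hexagon $a,b,y,c,d,w$ can have any width from $2$ to
$n-s-2$. If this width is $(n+1)/3$, then the second and third rungs are
both absent. By Theorem~\ref{thm:main}, the graph is $(n-2)$-chromatic
and edge-critical.

We end this section with the partial optimality result. Consider the
convex polygon whose corners are the midpoints of the edges of $C_n$,
labelled by half-integers. A diagonal \emph{separates} a parallel pair
if it has one end in each gap. For triangulations $T_1,T_2$ of this
polygon, let $G(T_1,T_2)$ be obtained from $SG(n,2)$ by deleting all
pairs separated by a diagonal of $T_1$ or $T_2$. The graph $G_n$ arises
from the fans at the corners $1/2$ and $3/2$. The graph $H_n$ arises
from the zigzags formed by the diagonals $uv$ with $u+v\equiv\theta-1$
or $\theta\pmod n$, for $\theta=0$ and $\theta=\lceil n/2\rceil$.

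\begin{proposition}\label{p:optimal}
  Every graph $G(T_1,T_2)$ has at least $|E(H_n)|-O(n^3)$ edges.
\end{proposition}
\begin{proof}
  In this proof, chords need not be stable. Each $4$-subset of $[n]$
  carries two parallel pairs, whose widths add up to $n$. A
  triangulation separates exactly one of them, as one sees from its dual
  tree. Let $N(T_1,T_2)$ be the number of $4$-sets on which $T_1$ and
  $T_2$ separate the same pair. Only $O(n^3)$ pairs involve a chord that
  is not stable, so $G(T_1,T_2)$ has $\binom n4+N(T_1,T_2)-O(n^3)$
  edges.

  Give a parallel pair weight $1$, $0$ or $-1$ according as its width is
  greater than, equal to or less than $n/2$. Let $w(T)$ be the total
  weight of the pairs separated by $T$. Consider flipping a diagonal of
  $T$. The corners of the surrounding quadrilateral cut $[n]$ into four
  intervals, and the flip affects only the $4$-sets with one element in
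  each interval. Reversing each of the four intervals is an involution
  on these sets which changes the width $s$ of the separated pair to
  $n-s$. Hence these sets contribute zero to $w$, both before and after
  the flip. Any two triangulations are connected by flips, so $w(T)$ is
  a constant $w$.

  A $4$-set on which $T_1$ and $T_2$ disagree contributes zero to
  $w(T_1)+w(T_2)$, and any other $4$-set contributes at most $2$. Thus
  $N(T_1,T_2)\geq w$. For the two zigzags defining $H_n$, equality
  holds, because a pair separated by neither of them has width less than
  $n/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:k}}

We cut each $k$-set into consecutive pairs and apply
Lemma~\ref{lem:contractible} to each pair. The elements involved are
then close together on $C_n$, so in place of $H_n$ we use a rule that is
effective at every scale.

Let $F_n$ be the spanning subgraph of $SG(n,2)$ whose edges are the
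crossing pairs and the pairs $\{ad,bc\}$ such that
$1\leq a<b<c<d\leq n$ and
\begin{equation}\label{eq:rule}
  c-b>\min(b-a,\,d-c).
\end{equation}
This graph is monotone. Moreover, every hexagon has a rung in $F_n$.
Indeed, write the hexagon as $1\leq x_1<\dots<x_6\leq n$. If
$x_3-x_2\geq x_5-x_4$, then $x_4-x_2>x_5-x_4$ and $R_1$ is an edge.
Otherwise, $x_5-x_3>x_3-x_2$ and $R_2$ is an edge.

For $A=\{a_1<\dots<a_k\}$, put $A_j=\{a_{2j-1},a_{2j}\}$ for
$j\leq k/2$, and put $A_{\lceil k/2\rceil}=\{a_k\}$ if $k$ is odd.
Define the spanning subgraph $F_{n,k}$ of $SG(n,k)$ by joining disjoint
vertices $A$ and $B$ if either $n\in A\cup B$, or both of the following
hold:
\begin{itemize}
\item $\max(A_j\cup B_j)<\min(A_{j+1}\cup B_{j+1})$ for all
  $j<\lceil k/2\rceil$;
\item $A_j$ and $B_j$ are adjacent in $F_n$ for all $j\leq k/2$.
\end{itemize}

By the next lemma, $F_{n,k}$ has a minimal subgraph of chromatic number
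$n-2k+2$. This subgraph is edge-critical, and it is spanning by
Schrijver's theorem. Theorem~\ref{thm:k} is thus a consequence of
Lemmas~\ref{lem:chi} and~\ref{lem:count}.

\begin{lemma}\label{lem:chi}
  We have $\chi(F_{n,k})=n-2k+2$.
\end{lemma}
\begin{proof}
  Only the lower bound needs a proof. We construct the spaces $K_X$
  required by Lemma~\ref{lem:carrier}. Let $\alt(X)\geq2k$.

  \begin{xcase}{1}{$X_n=0$}
    Let $P_1=\Hom(K_n)$, $P_2=\Hom(F_n)$, and $P_k=P_2\times P_{k-2}$
    for $k\geq3$. By induction on $k\geq1$, we define contractible
    subcomplexes $L_k(X)$ of $P_k$ such that $L_k(X)\subseteq L_k(Y)$
    for $X\leq Y$, and such that swapping all factors maps $L_k(X)$ to
    $L_k(-X)$.

    Let $L_1(X)=K(X^+,X^-)$, a product of two simplices. Let
    $L_2(X)=K(\cA_X,\cB_X)$, which is contractible by
    Lemma~\ref{lem:contractible}. Now let $k\geq3$. Denote by
    $X_{\leq s}$ and $X_{\geq t}$ the vectors obtained from $X$ by
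    setting to zero all entries after the $s$-th and before the $t$-th,
    respectively. A \emph{cut} of $X$ is a pair $s<t$ in $[n]$ such that
    \[
      X_s=-X_t\neq0,\qquad \alt(X_{\leq s})\geq4,\qquad
      \alt(X_{\geq t})\geq2k-4 .
    \]
    The fourth and fifth terms of an alternating sequence of length $2k$
    form a cut. Put
    \[
      L_k(X)=\bigcup_{(s,t)}L_2(X_{\leq s})\times L_{k-2}(X_{\geq t}),
    \]
    where the union is over all cuts of $X$. A cut of $X$ is also a cut
    of $-X$ and of every $Y\geq X$, so the required inclusions and
    symmetry hold.

    The intersection of any non-empty collection of these products is
    $L_2(X_{\leq s'})\times L_{k-2}(X_{\geq t'})$, where $s'$ is the
    least $s$ and $t'$ is the greatest $t$ in the collection. All these
    intersections are non-empty and contractible. By the nerve
    theorem~\cite[Theorem~10.6]{B95}, $L_k(X)$ is homotopy equivalent to
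    their nerve, which is a simplex. Hence $L_k(X)$ is contractible.

    A point of $L_k(X)$ is a sequence of pairs $(\lambda_j,\mu_j)$.
    Choose sets $A_j$ independently according to the distributions
    $\lambda_j$, and let $\lambda$ be the distribution of their union
    $A\subseteq X^+$. Define $B\subseteq X^-$ and $\mu$ in the same way
    from the $\mu_j$. By construction, the sets $A_j\cup B_j$ follow one
    another in increasing order. The set $A$ is stable: each $A_j$ is
    stable, we have $n\notin A$, and consecutive integers in $A_j$ and
    $A_{j+1}$ would have to form a cut, whereas the two elements of a
    cut have opposite signs. The same applies to $B$. Thus
    $(\lambda,\mu)\in\Hom(F_{n,k})$.

    This map is continuous, commutes with swapping, and is given by a
    formula that does not depend on $X$. It is injective, since
    $\lambda_j$ and $\mu_j$ are marginals of $\lambda$ and $\mu$. So it
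    is an embedding of the compact space $L_k(X)$, and we let $K_X$ be
    its image.
  \end{xcase}

  \begin{xcase}{2}{$X_n\neq0$}
    Let $K_X=K(\cA,\cB)\subseteq\Hom(F_{n,k})$, where $\cA$ and $\cB$
    consist of all stable $k$-subsets of $X^+$ and of $X^-$. This
    complex contains $K_Y$ for every $Y\leq X$ with $\alt(Y)\geq2k$.

    There is an alternating sequence of length $2k$ ending with $n$.
    Indeed, from any alternating sequence of this length that avoids
    $n$, delete the first or the last term as appropriate, and append
    $n$. The positive terms and the negative terms of the resulting
    sequence form two stable $k$-sets. The one containing $n$ is
    adjacent to all stable $k$-sets of the opposite sign. Hence $K_X$ is
    contractible.
  \end{xcase}
  The spaces $K_X$ satisfy the assumptions of Lemma~\ref{lem:carrier},
  and the bound follows.
\end{proof}

\begin{lemma}\label{lem:count}
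  For fixed $k$, the graph $F_{n,k}$ has at most
  $(5/6)^{\lfloor k/2\rfloor}2^{k-1}\binom n{2k}+O(n^{2k-1})$ edges.
\end{lemma}
\begin{proof}
  There are $O(n^{2k-1})$ edges $AB$ with $n\in A\cup B$. Let $W$ be a
  $2k$-subset of $[n-1]$. Cut $W$, in increasing order, into
  $m=\lfloor k/2\rfloor$ blocks of four elements, followed by a block of
  two if $k$ is odd. Let $\varepsilon_j(W)=1$ if the $j$-th block
  $a<b<c<d$ satisfies~\eqref{eq:rule}, and let $\varepsilon_j(W)=0$
  otherwise. For an edge $AB$ with union $W$, this block can be shared
  between $A$ and $B$ in at most $2(1+\varepsilon_j(W))$ ways. So the
  number of such edges is at most
  \[
    2^{\lceil k/2\rceil-1}\prod_{j=1}^m\bigl(1+\varepsilon_j(W)\bigr).
  \]

  The group $\mathbb Z_3^m$ acts on the sets $W$ by cyclically permuting
  the three differences $b-a$, $c-b$, $d-c$ in each block, keeping $a$
  and $d$ fixed. For each block, at least one of the three permutations
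  puts a smallest difference in the middle, and then~\eqref{eq:rule}
  fails. Hence the average of the product over all $W$ is at most
  $(5/3)^m$. Since $2^{\lceil k/2\rceil-1}(5/3)^m=(5/6)^m2^{k-1}$, the
  lemma follows.
\end{proof}

\end{document}
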